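\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cost}{\mathrm{cost}^{(2)}}
\newcommand{\costa}{\mathrm{cost}^{(\alpha)}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\smax}{\sigma_{\mathrm{max}}}
\newcommand{\smin}{\sigma_{\mathrm{min}}}

\title{A Short Analysis of $D^\alpha$ seeding for $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $D^\alpha$ seeding algorithm samples each new center with probability proportional to the $\alpha$-th power of its distance to the earlier centers. Bamas, Nagarajan, and Svensson (2023) bounded its expected $k$-means cost for $\alpha>2$ in terms of three features of a reference clustering: a moment parameter $g_\alpha$, the ratio $\smax/\smin$ of the extreme standard deviations, and the number $\ell$ of different scales among the cluster sizes. Their proof maintains a potential function and two counters for each scale.

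We give a short, self-contained proof that has no potential function and does not group clusters by size. We run the algorithm as a race in which clusters spend exponential random budgets, and bound the final cost by comparing what was spent. The resulting approximation factor is
\[
20\left(\frac{\alpha}{\alpha-2}\right)^2\cdot (g_\alpha)^{2/\alpha}\cdot\left(\frac{\smax}{\smin}\right)^{2-4/\alpha}.
\]
This implies the original theorem, including its dependence on $\alpha$. It also removes the factor $(\min\{\ell,\log k\})^{2/\alpha}$, whose necessity was left open.
\end{abstract}

\section{Introduction}

In the $k$-means problem, we look for $k$ centers that minimize the total squared distance from the data points to their nearest centers. The problem is usually attacked by local improvement, so the choice of the initial centers, called seeding, matters a great deal.

\paragraph{The \texttt{$k$-means++} method.}
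Arthur and Vassilvitskii \cite{AV} proposed to sample centers one at a time, with probabilities proportional to squared distances from the centers already chosen. They proved that the expected approximation ratio is $\Theta(\log k)$ in the worst case. Their lower bound has well-separated clusters of identical shape, and the loss comes from samples that return to a cluster which already has a center.

\paragraph{Larger exponents.}
Raising distances to a power $\alpha>2$ makes such returns less likely. Balcan, Dick, and White \cite{BDW} found in experiments that this can lower the $k$-means cost, and Bamas, Nagarajan, and Svensson \cite{BNS} explained the effect with the guarantee recalled in Theorem~\ref{thm:BNS} below. Their proof adapts a potential function of Dasgupta \cite{Das}. The adapted potential only handles clusters of roughly equal size, so it is applied to each of $\ell$ size classes. Adding up the classes costs a factor $(\min\{\ell,\log k\})^{2/\alpha}$, and they ask whether any such factor is needed.

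\paragraph{Our contributions.}
We give a simpler proof, which also shows that this factor is not needed. We let the algorithm run in continuous time, for a total time $T$, and combine three observations.
\begin{enumerate}
\item A cluster that has no center at time $T$ has $\alpha$-cost at most about $1/T$, since otherwise it would have been sampled.
\item The number $w$ of such clusters equals the number of wasted samples.
\item Wasting $w$ samples takes time at least about $w/A$, where $A$ bounds the $\alpha$-cost of the clusters that have a center.
\end{enumerate}
Each of the $w$ missed clusters therefore has $\alpha$-cost at most about $A/w$, and H\"older's inequality turns this into a bound on the $k$-means cost. Both uses of ``about'' become exact inequalities once the exponential variables that drive the process are drawn in advance. Appendix~\ref{app:compare} compares this argument with the earlier one.

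\subsection{Further related works}

The distinction between hit and undiscovered clusters and the count of wasted samples come from \cite{AV,Das}. The estimate inside Lemma~\ref{lem:hit} is the first-hit argument of \cite{AV}, which we reprove. Passing from the $\alpha$-cost of a cluster to its squared cost by \eqref{eq:convert} is taken from \cite{BNS}.

Exponential races have been used for \texttt{$k$-means++} before. Makarychev, Reddy, and Shan \cite{MRS} use one to implement the algorithm in parallel, and their analysis also freezes the cost of a cluster at its first hit, as we do. Driving a jump process by exponential thresholds drawn in advance is a standard device; see Sellke's construction for epidemics \cite{Sel} and Anderson's modified next reaction method \cite{And}. What we add is the use of one common budget for all hit clusters, and the resulting pathwise bound of Lemma~\ref{lem:path}.

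Recently, Reddy \cite{Red} determined the exact worst-case ratio of \texttt{$k$-means++}, in an analysis that also features races. Kaplan and Naori \cite{KN} sharpened the bounds for all exponents, and Rozho\v{n} \cite{Roz} studied a random number of centers. Those results use the same exponent for sampling and for the objective. For the guarantee considered here, we know of no proof other than that of \cite{BNS}.

\subsection{Preliminaries and notations}

We keep the notation of \cite{BNS}. The input is a set $\X\subset\R^d$ of $n\ge k$ points. For $S\subseteq\X$ and a nonempty finite set $Z$ of centers, let
\[
\cost(S,Z):=\sum_{x\in S}\min_{z\in Z}\|x-z\|^2,\qquad
\costa(S,Z):=\sum_{x\in S}\min_{z\in Z}\|x-z\|^\alpha .
\]
We call the second quantity the \emph{$\alpha$-cost}, and we omit the braces around singletons.

\paragraph{The $D^\alpha$ seeding algorithm.}
The center $z_1$ is uniform in $\X$. Given $Z_t=\{z_1,\dots,z_t\}$ with $t<k$, the center $z_{t+1}$ equals $z\in\X$ with probability $\costa(z,Z_t)/\costa(\X,Z_t)$. The output is $Z_k$. We abbreviate $\cost_t(S):=\cost(S,Z_t)$ and $\costa_t(S):=\costa(S,Z_t)$. Both are non-increasing in $t$.

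\section{Our Results}

Fix any partition $\C$ of $\X$ into $k$ nonempty clusters. Let $\mu_C$ be the mean of a cluster $C$, and let $\OPT:=\sum_{C\in\C}\cost(C,\mu_C)$. The partition need not be optimal. The bounds involve the following parameters.
\begin{enumerate}
\item The standard deviation $\sigma_C$ is given by $\sigma_C^2:=\cost(C,\mu_C)/|C|$, so that $\OPT=\sum_C|C|\sigma_C^2$. Its largest and smallest values are $\smax$ and $\smin$. We assume $\smin>0$ whenever we divide by it.
\item The expected $\alpha$-cost of $C$ when it is served by a uniformly random member is
\[
\Lambda_C:=\frac1{|C|}\sum_{z\in C}\costa(C,z).
\]
We put $\Lambda:=\sum_{C}\Lambda_C$. The moment parameter of \cite{BNS} is $g_\alpha:=\max_C \Lambda_C/(|C|\sigma_C^\alpha)$.
\item The number of intervals $[2^i,2^{i+1})$ that contain the size of some cluster is $\ell$.
\end{enumerate}

The main theorem of Bamas, Nagarajan, and Svensson reads as follows.\footnote{We take $k\ge 2$ in this statement so that $\log k>0$. Theorem~\ref{thm:main} also holds for $k=1$.}

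\begin{theorem}[\cite{BNS}]\label{thm:BNS}
Let $\alpha>2$ and $f(\alpha):=\alpha^2/(\alpha/2-1)^{2/\alpha+1}$. Then $D^\alpha$ seeding satisfies
\[
\E\big[\cost(\X,Z_k)\big]\le O\left(f(\alpha)\cdot(g_\alpha)^{2/\alpha}\cdot\left(\frac{\smax}{\smin}\right)^{2-4/\alpha}\cdot(\min\{\ell,\log k\})^{2/\alpha}\right)\cdot\OPT .
\]
\end{theorem}

We obtain it from the following stronger statement. Both theorems are proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $\alpha>2$ and $K_\alpha:=20\left(\frac{\alpha}{\alpha-2}\right)^2$. Then $D^\alpha$ seeding satisfies
\[
\E\big[\cost(\X,Z_k)\big]\;\le\; K_\alpha\cdot n^{1-2/\alpha}\Lambda^{2/\alpha}\;\le\; K_\alpha\cdot(g_\alpha)^{2/\alpha}\cdot\left(\frac{\smax}{\smin}\right)^{2-4/\alpha}\cdot\OPT .
\]
\end{theorem}

\subsection{Discussion on the parameters}

\paragraph{The parameters $g_\alpha$ and $\smax/\smin$.}
These enter only when we compare $n^{1-2/\alpha}\Lambda^{2/\alpha}$ with $\OPT$. The first inequality of Theorem~\ref{thm:main} uses nothing about distances beyond the triangle inequality, so it holds in every metric space. The dependence on each of the two parameters is shown to be tight in \cite{BNS}.

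\paragraph{The parameter $\ell$.}
Neither $\ell$ nor $k$ appears in Theorem~\ref{thm:main}. Consider, for example, a mixture of Gaussians with comparable variances and arbitrary weights, in the limit of many samples. There $g_4\le12$, because a centered Gaussian vector $V$ has $\E\|V\|^4\le3(\E\|V\|^2)^2$. Hence $D^4$ seeding is a constant-factor approximation. The bound in \cite{BNS} for this case is $O((\log\log k)^3)$, with $\alpha$ growing with $k$.

\paragraph{The exponent $\alpha$.}
The constant $K_\alpha$ stays bounded as $\alpha\to\infty$. As $\alpha\to2$, it grows like $(\alpha-2)^{-2}$, as does $f(\alpha)$. We do not know whether this rate is optimal.

\section{Proof of Theorems \ref{thm:BNS} and \ref{thm:main}}\label{sec:proof}

Put $p:=2/\alpha\in(0,1)$ and $q:=p/(1-p)$. We use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\sum_i u_i^{1-p}v_i^{p}\le\Big(\sum_i u_i\Big)^{1-p}\Big(\sum_i v_i\Big)^{p}\qquad(u_i,v_i\ge0).
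\end{equation}
Taking all $u_i=1$ gives, for every $S\subseteq\X$,
\begin{equation}\label{eq:convert}
\cost_t(S)\le|S|^{1-p}\cdot\big(\costa_t(S)\big)^p .
\end{equation}

A cluster is \emph{hit} if it contains a center, and \emph{undiscovered} otherwise. After $t$ centers, let $H_t\subseteq\X$ be the union of the hit clusters and $U_t$ the collection of undiscovered clusters. The \emph{groups} are the single set $H_t$ and the individual clusters in $U_t$. They partition $\X$.

\paragraph{The race.}
Draw independent exponential variables of mean $1$, denoted $E_C$ for $C\in\C$ and $F_1,\dots,F_k$, and write $\B$ for this whole family. Independently, choose $z_1$ uniformly from $\X$. Give each undiscovered cluster $C$ the \emph{budget} $E_C$, and give the hit group the budget $F_1$. For $t=1,\dots,k-1$, round $t$ goes as follows.
\begin{enumerate}
\item Every group $G$ spends its remaining budget at rate $\costa_t(G)$, until some group runs out. That group \emph{wins} the round.
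\item Using fresh randomness, $z_{t+1}$ is drawn from the winner, with probabilities proportional to $\costa_t(z)$.
\item If the winner is an undiscovered cluster, it joins the hit group, whose remaining budget is unchanged. If the winner is the hit group, the round is \emph{wasted}, and the next unused $F_j$ becomes the budget of that group.
\end{enumerate}
The total rate is positive because $t<n$, and ties have probability zero.

\begin{lemma}\label{lem:race}
The centers produced by the race are distributed as in $D^\alpha$ seeding.
\end{lemma}

\begin{proof}
The following holds at the start of each round: given the centers and the round lengths so far, the remaining budgets and the unused $F_j$ are independent exponentials of mean $1$. This is clear for round $1$. Suppose it holds for round $t$, and let $r_G:=\costa_t(G)$ and $r:=\sum_Gr_G$. The conditional probability that $G$ wins after a time in $[s,s+ds]$, while each other group $G'$ keeps more than $y_{G'}\ge0$, is
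\[
r_Ge^{-r_Gs}\,ds\prod_{G'\ne G}e^{-r_{G'}s-y_{G'}}=\frac{r_G}{r}\cdot re^{-rs}\,ds\cdot\prod_{G'\ne G}e^{-y_{G'}} .
\]
So the leftover budgets are independent exponentials of mean $1$, independent of the winner and of the length of the round. Steps 2 and 3 preserve this, which completes the induction. The formula also shows that $G$ wins with probability $r_G/r$. Hence $z_{t+1}=z$ with probability $\costa_t(z)/r$, as required.
\end{proof}

From now on the centers are those of the race. Let $h_C$ be the $\alpha$-cost of $C$ just after it receives its first center, with $h_C:=0$ if it never does. The analysis involves three random variables:
\[
A:=\sum_{C\in\C}h_C,\qquad M:=\max_{1\le j\le k}\frac{j}{F_1+\dots+F_j},\qquad Y:=\sum_{C\in\C}|C|\cdot E_C^{\,q}.
\]
Since costs never increase, $\costa_t(H_t)\le A$ for all $t\le k$. Section~\ref{sec:path} bounds the final cost in terms of $A$, $M$, and $Y$. Section~\ref{sec:hit} deals with $A$, and Section~\ref{sec:moments} with $M$ and $Y$.

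\subsection{Relating the budgets and the final cost}\label{sec:path}

\begin{lemma}\label{lem:path}
With probability one, $\cost_k(\X)\le A^p\cdot\big(n^{1-p}+M^pY^{1-p}\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:convert}, the hit clusters contribute $\cost_k(H_k)\le n^{1-p}A^p$. Let $w:=|U_k|$. If $w=0$ we are done, so assume $w\ge1$, and let $T$ be the total duration of the race.

The $k$ centers lie in $k-w$ clusters, so exactly $w$ rounds were wasted. The hit group has therefore used up $F_1,\dots,F_w$, while spending at rate at most $A$. A cluster $C\in U_k$ has spent at rate at least $\costa_k(C)$ throughout, without using up $E_C$. Thus
\[
\frac wM\le F_1+\dots+F_w\le A\cdot T\qquad\text{and}\qquad T\cdot\costa_k(C)\le E_C .
\]
Eliminating $T$ gives $\costa_k(C)\le AME_C/w$ for every $C\in U_k$. Now \eqref{eq:convert} and then \eqref{eq:holder} yield
\[
\sum_{C\in U_k}\cost_k(C)\le(AM)^p\sum_{C\in U_k}\big(|C|\cdot E_C^{\,q}\big)^{1-p}\Big(\frac1w\Big)^{p}\le(AM)^p\cdot Y^{1-p},
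\]
because $q(1-p)=p$ and the sum has $w$ terms.
\end{proof}

\subsection{The cost of hit clusters}\label{sec:hit}

The budgets decide which group receives a center, but the point within that group is drawn afresh. For this reason the first-hit bound of \cite{AV} still holds after conditioning on all the budgets.

\begin{lemma}\label{lem:hit}
We have $\E[A\mid\B]\le2^\alpha\Lambda$.
\end{lemma}

\begin{proof}
It suffices to show $\E[h_C\mid\B]\le2^\alpha\Lambda_C$ for each cluster $C$. Write $b(z):=\costa(C,z)$. Given $\B$ and the event $z_1\in C$, the point $z_1$ is uniform in $C$, so $h_C=b(z_1)$ has mean $\Lambda_C$.

Next, the winner of round $t$ is determined by $\B$ and $z_1,\dots,z_t$. Condition on these, and suppose that the winner is the undiscovered cluster $C$. Let $a:=\costa_t(C)>0$. Then $z_{t+1}=z\in C$ with probability $\costa_t(z)/a$, in which case $h_C\le\min\{a,b(z)\}$. For every $x\in C$, the triangle inequality and convexity give $\costa_t(z)\le2^{\alpha-1}\big(\costa_t(x)+\|x-z\|^\alpha\big)$. Averaging over $x\in C$, we get $\costa_t(z)\le2^{\alpha-1}(a+b(z))/|C|$. The conditional mean of $h_C$ is therefore at most
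\[
\frac{2^{\alpha-1}}{|C|}\sum_{z\in C}\frac{(a+b(z))\cdot\min\{a,b(z)\}}{a}\le\frac{2^{\alpha}}{|C|}\sum_{z\in C}b(z)=2^\alpha\Lambda_C ,
\]
where we used $(a+b)\min\{a,b\}\le2ab$. The events considered, one for each step at which $C$ can first be hit, are disjoint, and $h_C=0$ outside them.
\end{proof}

\subsection{The moments of the budgets}\label{sec:moments}

The next lemma does not involve the algorithm.

\begin{lemma}\label{lem:moments}
We have $\E[M^p]\le\dfrac{4}{1-p}$ and $\E[Y^{1-p}]\le\dfrac{n^{1-p}}{1-p}$.
\end{lemma}

\begin{proof}
The joint density of $F_1,\dots,F_j$ is at most $1$, so $\Pro[F_1+\dots+F_j<s]\le s^j/j!$, the volume of a simplex. By a union bound and $j^j/j!\le e^{j-1}$, for $\lambda\ge4$ we have
\[
\Pro[M>\lambda]\le\sum_{j\ge1}\frac{(j/\lambda)^j}{j!}\le\sum_{j\ge1}\frac{e^{j-1}}{\lambda^j}=\frac1{\lambda-e}\le\frac4\lambda .
\]
Hence $\E[M^p]\le\int_0^\infty\min\{1,4s^{-1/p}\}\,ds=4^p/(1-p)\le4/(1-p)$.

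For the second bound, let $m:=\lceil q\rceil\le1+q=1/(1-p)$. Jensen's inequality gives $\E[E_C^{\,q}]\le(\E[E_C^{\,m}])^{q/m}=(m!)^{q/m}\le m^q$. Applying it once more, $\E[Y^{1-p}]\le(nm^q)^{1-p}=n^{1-p}m^p\le n^{1-p}/(1-p)$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:hit} and Jensen's inequality give $\E[A^p\mid\B]\le(2^\alpha\Lambda)^p=4\Lambda^p$. The variables $M$ and $Y$ are functions of $\B$. They are independent, since $M$ depends only on the $F_j$ and $Y$ only on the $E_C$. By Lemmas~\ref{lem:race}, \ref{lem:path}, and~\ref{lem:moments},
\[
\E\big[\cost(\X,Z_k)\big]\le4\Lambda^p\cdot\big(n^{1-p}+\E[M^p]\cdot\E[Y^{1-p}]\big)\le\frac{20}{(1-p)^2}\cdot n^{1-p}\Lambda^p .
\]
This is the first inequality of the theorem. The second follows by substituting
\[
n\le\frac{\OPT}{\smin^2}\qquad\text{and}\qquad\Lambda\le g_\alpha\sum_{C}|C|\sigma_C^\alpha\le g_\alpha\cdot\smax^{\alpha-2}\cdot\OPT .\qedhere
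\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BNS}]
For $k\ge2$, the factor $(\min\{\ell,\log k\})^{2/\alpha}$ is at least a positive absolute constant. So it is enough to check that $K_\alpha=O(f(\alpha))$ uniformly in $\alpha>2$. With $x:=\alpha/2-1$ we have $K_\alpha/f(\alpha)=5x^{-x/(1+x)}$. This is at most $5$ for $x\ge1$, and at most $5x^{-x}\le5e^{1/e}<8$ for $x<1$.
\end{proof}

\appendix
\section{Comparison with the potential function proof}\label{app:compare}

This appendix is not used in the proofs.

\paragraph{Undiscovered clusters.}
A potential argument needs the next sample to favor the clusters that contribute most to the potential. The algorithm ranks clusters by $\costa_t(C)$, whereas \eqref{eq:convert} weighs them by $|C|^{1-p}(\costa_t(C))^p$. The two orders agree when all sizes are equal, but not in general. This is why \cite{BNS} introduces size classes, each with its own potential and counters. That proof then bounds the drift of each potential and sums over time and over classes, using ten lemmas in all. The bound $\costa_k(C)\le AME_C/w$ in Lemma~\ref{lem:path} does not mention sizes, and it holds for all undiscovered clusters at once. Sizes enter only afterwards, through H\"older's inequality, so there are no classes to recombine.

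\paragraph{Hit clusters.}
The proof in \cite{BNS} uses two first-hit estimates, one for the $\alpha$-cost and a more delicate one for the squared cost. We need only the former, because \eqref{eq:convert} can be applied to the union of all hit clusters.

\paragraph{The role of $\alpha>2$.}
The variable $M\ge1/F_1$ has infinite mean, but its $p$-th moment is bounded independently of $k$ for every $p<1$. The argument thus gives nothing at $\alpha=2$, in agreement with the $\Omega(\log k)$ lower bound of \cite{AV}.

\end{document}
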